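\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}

\title{A short proof of the uniqueness of Oblak partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be the Jordan type of a nilpotent matrix and $\D_P$ the poset attached to its nilpotent commutator. An Oblak process repeatedly removes a largest simple $U$-chain. L.~Khatami proved that the first $r$ steps of any such process remove as many vertices as there are in a largest $r$-$U$-chain of $\D_P$, so that all full processes yield one partition $\lambda_U(P)$. We give a short, self-contained proof. The main step, previously a case analysis ending in a system of linear equations, becomes a term-by-term comparison of two sums.
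\end{abstract}

\section*{Introduction}

Fix a nilpotent $n\times n$ matrix $B$ over an infinite field, and let $P$ be its Jordan type. The nilpotent matrices that commute with $B$ form an irreducible variety \cite[Lemma 1.5]{BI}, so they have a generic Jordan type $Q(P)$. P.~Oblak found the largest part of $Q(P)$ in characteristic zero \cite{Oblak} and proposed a recursion for the other parts. In the form given to it by R.~Basili, A.~Iarrobino and L.~Khatami \cite{BIK}, the recursion removes a largest simple $U$-chain from a poset $\D_P$, reads what remains as a new partition, and repeats. Ties can occur at each step. Khatami \cite[Theorem 2.5]{Kh} showed that, however they are broken, the first $r$ steps remove as many vertices as there are in a largest $r$-$U$-chain of $\D_P$. The outcome is therefore always the same partition, $\lambda_U(P)$.

Iarrobino and Khatami \cite{IK} proved that $Q(P)$ dominates $\lambda_U(P)$, and Basili \cite{Basili} proved Oblak's conjecture that the recursion computes $Q(P)$. J.~Irving, T.~Ko\v{s}ir and M.~Mastnak \cite{IKM} later reproved Basili's theorem by relating the recursion to Burge's encoding of partitions as binary words. Identifying the outcome with $Q(P)$ explains why ties do not matter. That route is much longer than the argument below, and it still needs a bound on $r$-$U$-chains, such as the one in \cite{IK}, to give Khatami's theorem in full. See \cite{KhSurvey, Kosir} for surveys.

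In this paper we prove Khatami's theorem directly from the definitions. We keep her plan, which is to insert a largest simple $U$-chain into a given $r$-$U$-chain and then use induction. Her proof of the insertion step \cite[Proposition 1.14]{Kh} has four cases. In the main one she solves a linear system in order to write the gain as a nonnegative combination of the differences $|U_a|-|U_c|$, where $U_a$ is a largest simple $U$-chain and $c$ runs over an interval. Our observation is that a single value of $c$ is enough, namely one for which $P$ has the most parts equal to $c$ or $c+1$. This is Lemma~\ref{compare} in the first section, and as far as we know it is new.

In the second section we deduce the theorem (Theorem~\ref{main}). As in \cite{IKM}, we regard a step of the recursion as the deletion of two adjacent terms from the sequence of multiplicities. We need only count vertices, so the description of the removed set in \cite[Proposition 2.4]{Kh} is not required. No result of the papers cited is used in the proofs.

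\section{The poset $\D_P$ and replacement in $U$-chains}

\noindent{\bf Notation.} Let $\mathbb N=\{1,2,\dots\}$. For a partition $P$, possibly empty, $n_p$ is the number of parts equal to $p$, and $|P|=\sum_p p\,n_p$. For a finite set $\fB\subset\mathbb N$, we write $P/\fB$ for the partition whose multiplicities are obtained from $(n_1,n_2,\dots)$ by deleting the terms indexed by $\fB$ and closing the gaps.

The vertex set of the poset $\D_P$ is
\[
\{(u,p,k)\in\mathbb N^3 \mid u\le p,\ k\le n_p\}.
\]
Fixing $p$ and $k$ gives a \emph{row} of length $p$. The partial order is described in \cite{BIK,Kh}. We will not use it, because $U$-chains are given by the following explicit formula.

\begin{definition}[{\cite[Definitions 1.7 and 1.10]{Kh}}]\label{chains}
Call $\fB\subset\mathbb N$ a \emph{set of $r$ pairs} if
\[
\fB=\{b_1,b_1+1,\dots,b_r,b_r+1\}\quad\text{with } b_{i+1}\ge b_i+2 \text{ for } 1\le i<r.
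\]
Equivalently, $|\fB|=2r$ and every maximal run of consecutive integers in $\fB$ has even length. Note that $b_i>2i-2$. The \emph{$r$-$U$-chain} $U_\fB=U_{b_1,\dots,b_r}$ is $S_1\cup\dots\cup S_r$, where
\begin{align*}
S_i={}&\{(u,p,k)\in\D_P \mid p\in\{b_i,b_i+1\},\ i\le u\le p+1-i\}\\
&\cup\{(u,p,k)\in\D_P \mid p>b_i+1,\ u\in\{i,\,p+1-i\}\}.
\end{align*}
The $1$-$U$-chains $U_b$ are called \emph{simple}, and a simple $U$-chain is \emph{maximum} if no simple $U$-chain has more vertices. Let $u_r(P)$ be the largest cardinality of an $r$-$U$-chain in $\D_P$, with $u_0(P)=0$. The parts of $\lambda_U(P)$ are the differences $u_r(P)-u_{r-1}(P)$ for $r\ge1$, with trailing zeros omitted.
\end{definition}

We count the vertices of a $U$-chain in two ways. Put $m_c=n_c+n_{c+1}$, and for integers $0\le t<b$ define
\begin{equation}\label{h}
h_t(b)=\sum_{d>t}m_{\max(b,d)}=(b-t)\,m_b+\sum_{d>b}m_d .
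\end{equation}

\begin{lemma}\label{count}
For every set $\fB$ of $r$ pairs,
\begin{equation}\label{two}
|U_\fB|=\sum_{i=1}^r h_{2i-2}(b_i)\qquad\text{and}\qquad |U_\fB|=|P|-|P/\fB|.
\end{equation}
In particular $|U_b|=h_0(b)$, and so
\begin{equation}\label{linear}
h_t(b)=|U_b|-t\,m_b .
\end{equation}
\end{lemma}

\begin{proof}
The sets $S_i$ are disjoint, since in each row they are taken successively from the two ends inward. With $b=b_i$ and $t=2i-2$ we have
\[
|S_i|=(b-t)\,n_b+(b+1-t)\,n_{b+1}+2\sum_{p>b+1}n_p=h_t(b),
\]
which gives the first formula. For the second, consider a row of length $p$. If $p\in\fB$, the whole row lies in $U_\fB$. If $p\notin\fB$ and $j$ of the pairs lie below $p$, then $U_\fB$ contains just the first $j$ and the last $j$ vertices of the row. This leaves $p-2j$ vertices, and $p-2j$ is the position of $n_p$ after the terms indexed by $\fB$ are deleted.
\end{proof}

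The next lemma is the main point of the paper.

\begin{lemma}\label{compare}
Let $U_a$ be a maximum simple $U$-chain. If $b\le a+1$ and $0\le t<\min(a,b)$, then $h_t(b)\le h_t(a)$.
\end{lemma}

\begin{proof}
Let $J$ be the interval of integers with endpoints $a$ and $b$, and choose $c\in J$ with $m_c$ as large as possible. Then $c>t$ and $b\le c+1$. For every $d$ we have
\[
m_{\max(b,d)}\le m_{\max(c,d)}.
\]
Indeed, for $d>c$ both subscripts equal $d$, while for $d\le c$ the first lies in $J$ and the second is $c$. Sum over $d>t$, and then use \eqref{linear} with $|U_c|\le|U_a|$ and $m_c\ge m_a$:
\[
h_t(b)\le h_t(c)=|U_c|-t\,m_c\le |U_a|-t\,m_a=h_t(a).\qedhere
\]
\end{proof}

\begin{proposition}\label{replace}
Let $U_a$ be a maximum simple $U$-chain and $\fB$ a set of $r\ge1$ pairs. There is a set $\fB'$ of $r$ pairs that contains $a$ and $a+1$ and satisfies $|U_{\fB'}|\ge|U_\fB|$.
\end{proposition}

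\begin{proof}
We may assume that $\{a,a+1\}\not\subseteq\fB$. We will replace one $b_i$ by $a$, which changes only the $i$-th term of the sum in \eqref{two}. If $b_1>a+1$, replace $b_1$. The first term then goes from $|U_{b_1}|$ to $|U_a|$, so it does not decrease.

Otherwise take the largest $i$ with $b_i\le a+1$. If $i<r$, then $b_{i+1}\ge a+2$. If $i>1$, then $b_{i-1}\le a-2$, because the only alternative is $b_{i-1}=a-1$ and $b_i=a+1$, which puts both $a$ and $a+1$ in $\fB$. Thus replacing $b_i$ by $a$ gives a set of $r$ pairs. In particular $a$, like $b_i$, exceeds $2i-2$, and Lemma~\ref{compare} gives $h_{2i-2}(b_i)\le h_{2i-2}(a)$.
\end{proof}

\begin{example}
For $P=(9^2,8,5^2,4^2,1)$ we have
\[
\begin{array}{c|ccccccccc}
c&1&2&3&4&5&6&7&8&9\\ \hline
n_c&1&0&0&2&2&0&0&1&2\\
m_c&1&0&2&4&2&0&1&3&2\\
|U_c|&15&14&18&24&16&6&12&26&18
\end{array}
\]
so $a=8$. Starting from $U_{1,3}$, the proof replaces $b_2=3$ by $8$, passing through $c=4$. The two inequalities at the end of the proof of Lemma~\ref{compare} become $|U_{1,3}|\le|U_{1,4}|\le|U_{1,8}|$, that is, $29\le31\le35$.
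\end{example}

\section{Uniqueness of the partition of an Oblak process}

Removing a simple $U$-chain $U_a$ from $\D_P$ deletes the rows of lengths $a$ and $a+1$, and deletes the two ends of each longer row. The remaining row lengths form the partition $P'=P/\{a,a+1\}$, and
\[
\iota(u,p,k)=\begin{cases}(u,p,k)&\text{if }p<a,\\ (u+1,p+2,k)&\text{if }p\ge a\end{cases}
\]
is a bijection from $\D_{P'}$ onto $\D_P\setminus U_a$.

\begin{definition}[{\cite[Definition 2.1]{Kh}}]
Set $P_1=P$. For $i=1,\dots,r$, choose a maximum simple $U$-chain $U_{a_i}$ in $\D_{P_i}$ and set $P_{i+1}=P_i/\{a_i,a_i+1\}$. Let $C_i$ be the image of this chain under the composite $\D_{P_i}\to\dots\to\D_{P_1}$ of the maps $\iota$. The sequence $\fC=(C_1,\dots,C_r)$ is a \emph{$U$-process}, or Oblak process, for $P$. It is \emph{full} if the $C_i$ cover $\D_P$, and then we write $Q_\fC(P)=(|C_1|,\dots,|C_r|)$, with trailing zeros omitted.
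\end{definition}

Each $\iota$ is injective and misses the chain just removed. Hence the $C_i$ are disjoint and $|C_i|=u_1(P_i)$.

\begin{proposition}\label{recursion}
If $U_a$ is a maximum simple $U$-chain in $\D_P$ and $P'=P/\{a,a+1\}$, then
\[
u_r(P)=|U_a|+u_{r-1}(P')\qquad\text{for all } r\ge1.
\]
\end{proposition}

\begin{proof}
Encode a finite subset of $\mathbb N$ by its indicator sequence of zeros and ones. The sets $\fB$ containing $a$ and $a+1$ correspond bijectively to all finite sets $\fA$: the sequence of $\fB$ is that of $\fA$ with $11$ inserted after the first $a-1$ terms. The insertion either lengthens one run of ones by two or creates a run of length two. So $\fB$ is a set of $r$ pairs if and only if $\fA$ is a set of $r-1$ pairs.

Deleting the terms $n_a,n_{a+1}$ and then the terms in the positions $\fA$ amounts to deleting the terms indexed by $\fB$. Thus $P'/\fA=P/\fB$. Writing $U'_\fA$ for the $U$-chain of $\fA$ in $\D_{P'}$, we get from \eqref{two}
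\[
|U_\fB|=\bigl(|P|-|P'|\bigr)+\bigl(|P'|-|P'/\fA|\bigr)=|U_a|+|U'_\fA|.
\]
Now maximize over $\fA$. The right side gives $|U_a|+u_{r-1}(P')$, and the left side gives $u_r(P)$ by Proposition~\ref{replace}.
\end{proof}

\begin{theorem}[{Khatami \cite[Theorem 2.5]{Kh}}]\label{main}
Every $U$-process $\fC=(C_1,\dots,C_r)$ for a partition $P$ satisfies
\[
|C_1\cup\dots\cup C_r|=u_r(P)=\max\{|U_\fB| : U_\fB\text{ is an $r$-$U$-chain in }\D_P\}.
\]
If $\fC$ is full, then $Q_\fC(P)=\lambda_U(P)$.
\end{theorem}

\begin{proof}
Applying Proposition~\ref{recursion} to $P_1,\dots,P_k$ in turn gives
\[
u_k(P)=|C_1|+\dots+|C_k|\qquad(1\le k\le r).
\]
The case $k=r$ is the first assertion. If $\fC$ is full, then $P_{r+1}$ is empty, so the same recursion gives $u_k(P)=u_r(P)+u_{k-r}(P_{r+1})=u_r(P)$ for $k>r$. Taking differences gives $\lambda_U(P)=Q_\fC(P)$.
\end{proof}

The same termwise comparison also recovers the last result of \cite{Kh}. It shows in particular that the differences defining $\lambda_U(P)$ come in decreasing order.

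\begin{corollary}[{\cite[Proposition 2.7]{Kh}}]
Each part of $\lambda_U(P)$ exceeds the next by at least $2$.
\end{corollary}

\begin{proof}
Write $\lambda_U(P)=(\lambda_1,\lambda_2,\dots)$. By Proposition~\ref{recursion}, $\lambda_U(P')=(\lambda_2,\lambda_3,\dots)$, so it suffices to show that $\lambda_2>0$ implies $\lambda_2\le\lambda_1-2$. Choose $U_{b_1,b_2}$ of cardinality $u_2(P)$. Since $|U_{b_1}|\le\lambda_1$, formula \eqref{two} gives $0<\lambda_2\le h_2(b_2)$. Choose $c\ge b_2$ with $m_c$ as large as possible. Then $m_c\ge1$, because $h_2(b_2)>0$, and comparing terms in \eqref{h} gives
\[
\lambda_2\le h_2(b_2)\le h_2(c)=|U_c|-2m_c\le\lambda_1-2.\qedhere
\]
\end{proof}

\end{document}
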